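\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\Ne}{\mathrm{ne}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Counting noncrossing colored set partitions by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg showed that noncrossing $r$-colored set partitions correspond to certain walks in $\NN^r$, and deduced a constant term formula and a three-term polynomial recurrence for $r=2$. The known derivations of the recurrence rely on computer algebra. We give a short proof of these results from the definitions. The recurrence comes from one integration by parts for Laurent polynomials, which yields two linear equations with a single auxiliary unknown.
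\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $P$ be a partition of the set $[n]=\{1,2,\dots,n\}$. An \emph{arc} of $P$ is a pair $(i,j)$ with $i<j$ such that $i$ and $j$ are consecutive elements of one block. A set of pairs $i<j$ in $[n]$ is the set of arcs of a (unique) partition exactly when no two pairs share a left end and no two share a right end. Arcs $(i_1,j_1),\dots,(i_k,j_k)$ form a \emph{$k$-crossing} or a \emph{$k$-nesting} if, respectively,
\[
i_1<\dots<i_k<j_1<\dots<j_k
\qquad\text{or}\qquad
i_1<\dots<i_k<j_k<\dots<j_1 .
\]

An \emph{$r$-colored partition} is a partition in which each arc carries a color from $[r]$. Only crossings and nestings whose arcs have a common color are counted. We call a colored partition \emph{noncrossing} if it has no $2$-crossing and \emph{nonnesting} if it has no $2$-nesting. Let $C_n(r)$ be the number of noncrossing $r$-colored partitions of $[n]$. For $r=1$ these are the Catalan numbers, and for $r=2$ they are
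\[
\{C_n(2)\}_{n\ge0}=(1,\ 1,\ 3,\ 11,\ 47,\ 225,\ 1173,\ 6529,\dots).
\]

Marberg \cite{Mar} observed that the symmetry between crossings and nestings found by Chen, Deng, Du, Stanley, and Yan \cite{CDDSY} carries over to colored partitions, and then took up the problem of enumeration. His main theorem, restated below as Theorem~\ref{main-thm}, determines $C_n(2)$. The sequence has since been related to tensor invariants of $SL(3)$ \cite{BTWZ1,BTWZ2}, to $1234$-avoiding permutations \cite{HPYZ}, and to red-blue Motzkin paths \cite{Chen}. The aim of this paper is a simpler proof of that theorem.

\subsection{Results}

We prove the following two statements, which are \cite[Theorems 1.6 and 1.7]{Mar}. Write $\NN=\{0,1,2,\dots\}$, let $e_1,\dots,e_r$ be the standard basis of $\mathbb{Z}^r$, and put $e_0=0$.

\begin{theorem}\label{walk-thm}
Let $n,r\ge1$. The noncrossing $r$-colored partitions of $[n]$, and likewise the nonnesting ones, are in bijection with the walks of length $n-1$ in $\NN^r$ that start and end at the origin and have steps $e_a-e_b$ with $0\le a,b\le r$. Here the $r+1$ zero steps $e_a-e_a$ are regarded as different.
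\end{theorem}

\begin{theorem}\label{main-thm}
For $n\ge1$, the number $C_n(2)$ is the constant term of
\[
\bigl(1-x^2y^{-1}+x^3-x^2y^2+y^3-x^{-1}y^2\bigr)
\bigl(3+x+y+x^{-1}+y^{-1}+xy^{-1}+x^{-1}y\bigr)^{n-1}.
\]
For $n\ge0$ we have
\begin{equation}\label{rec}
(n+4)(n+5)\,C_{n+2}(2)-2(5n^2+26n+30)\,C_{n+1}(2)+9n(n+3)\,C_n(2)=0 .
\end{equation}
In particular, the series $\sum_{n\ge0}C_n(2)w^n$ is D-finite.
\end{theorem}

In \cite{Mar}, the walks are obtained from the RSK correspondence and vacillating $r$-partite tableaux, and the constant term formula is quoted from \cite{BM} or from \cite{GZ}. The longest step is the recurrence. An auxiliary sequence is expanded into sums of products of three binomial coefficients, and Zeilberger's algorithm is run on these sums. The output is carried through a binomial transform by means of differential operators of order four, and the resulting four-term recurrence is then reduced to \eqref{rec}.

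Later work has simplified the first step. Han, Pun, Yan, and Zhao \cite[Theorem 3.1]{HPYZ} give a direct bijection from partitions to walks, which is the one we use. Their results also give a second route to \eqref{rec}: a chain of bijections leads to a class of permutations, a generating function of Bousquet-M\'elou leads to a binomial sum, and the recurrence for this sum is verified in \textsc{Maple} \cite[\S\S4--5]{HPYZ}. Bostan, Tirrell, Westbury, and Zhang \cite{BTWZ1} take \eqref{rec} as input and derive recurrences for related sequences. We know of no earlier derivation of \eqref{rec} without computer algebra.

Our contribution is the proof of \eqref{rec} in Section~\ref{enum-sect}. It involves no binomial sums, no telescoping, and no auxiliary recurrence. We apply one first-order identity (Lemma~\ref{parts-lem}) to two Laurent polynomials and eliminate one unknown. The other steps are known arguments, which we give in full, so the proofs of Theorems~\ref{walk-thm} and~\ref{main-thm} rest on no outside result.

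The technique has familiar sources. Lemma~\ref{ct-lem} is the reflection principle of Gessel and Zeilberger \cite{GZ} in algebraic form; see also \cite{BM,GM}. Integration by parts against a power of the Vandermonde product is the idea of Aomoto's proof of Selberg's integral \cite{Aomoto}. Lemma~\ref{parts-lem} is a Laurent polynomial version of a Schwinger--Dyson equation for $SU(3)$ (compare \cite{Jafarov}), and the polynomials $DA$ and $DB$ occurring in it are, up to normalization, coefficients of the deltoid diffusion operator \cite[\S4.12]{BOZ}.

Section~\ref{ext-sect} contains two supplements that the main proofs do not use.

\section{Preliminaries}\label{prelim-sect}

A word in opening and closing brackets is \emph{balanced} if every prefix has at least as many opening brackets as closing ones, with equality for the whole word. A \emph{pairing} of a word is a bijection sending each opening bracket to a later closing bracket. We view the pairs as arcs between positions of the word.

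\begin{lemma}\label{bracket-lem}
A word with a pairing is balanced. A balanced word has exactly one noncrossing pairing and exactly one nonnesting pairing.
\end{lemma}

\begin{proof}
Build a pairing from left to right, letting each closing bracket choose an earlier opening bracket that is still free. Balance says that a choice is always available and that nothing is left at the end. There is no crossing if and only if the most recent free bracket is always chosen, and no nesting if and only if the oldest is always chosen.
\end{proof}

We will compute in the ring $R=\QQ[x^{\pm1},y^{\pm1}]$, writing $\CT(f)$ for the constant term of $f$. Set
\[
z_1=x,\qquad z_2=x^{-1}y,\qquad z_3=y^{-1}.
\]
Then $R=\QQ[z_1,z_2,z_3]/(z_1z_2z_3-1)$, so the symmetric group $S_3$ acts on $R$ by permuting the $z_i$. This action permutes the monomials and preserves $\CT$. Define
\[
A=z_1+z_2+z_3,\qquad B=z_1^{-1}+z_2^{-1}+z_3^{-1},\qquad K=3+A+B,\qquad L=A-B .
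\]
These elements are fixed by $S_3$, and $K=3+x+y+x^{-1}+y^{-1}+xy^{-1}+x^{-1}y$ lists the nine steps of Theorem~\ref{walk-thm} for $r=2$. Finally, let $\Delta=(z_1-z_2)(z_1-z_3)(z_2-z_3)$. Since $z_1^2z_2=xy$, the Vandermonde expansion reads
\begin{equation}\label{delta}
\Delta=\sum_{\sigma\in S_3}\sgn(\sigma)\,\sigma(xy)
=xy-x^2y^{-1}-x^{-1}y^2+xy^{-2}+x^{-2}y-x^{-1}y^{-1}.
\end{equation}
Note that $-xy\Delta$ is the first factor in the constant term formula of Theorem~\ref{main-thm}.

\section{Colored set partitions and lattice walks}\label{walk-sect}

\begin{proof}[Proof of Theorem~\ref{walk-thm}]
Given an $r$-colored partition of $[n]$ and $i\in[n-1]$, let $a_i$ be the color of the arc with left end $i$ and let $b_i$ be the color of the arc with right end $i+1$. Use the value $0$ when there is no such arc. Call
\[
a_1b_1a_2b_2\cdots a_{n-1}b_{n-1}
\]
the \emph{code} of the partition. For each color $t$, form a bracket word from the code by reading each $a_i=t$ as an opening bracket and each $b_i=t$ as a closing bracket.

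The letter $a_i$ precedes $b_{j-1}$ exactly when $i<j$. Hence the arcs of color $t$ give a pairing of the word of color $t$, with the same crossings and nestings. Conversely, any code together with a pairing of each of its $r$ words gives colored arcs with distinct left ends and distinct right ends, that is, a colored partition.

By Lemma~\ref{bracket-lem}, the noncrossing partitions, and likewise the nonnesting ones, are therefore in bijection with the codes whose $r$ words are balanced. It is enough to test balance on prefixes ending with some $b_i$, since an opening bracket cannot cause a violation. So the condition says that the walk from the origin with steps $e_{a_i}-e_{b_i}$ stays in $\NN^r$ and returns to the origin.
\end{proof}

\begin{example}
Color the arcs $(1,3)$, $(2,4)$, $(3,5)$ of $\{\{1,3,5\},\{2,4\}\}$ by $1$, $2$, $1$. The code is $10\;21\;12\;01$, and the walk visits $(0,0)$, $(1,0)$, $(0,1)$, $(1,0)$, $(0,0)$.
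\end{example}

\section{Enumerating noncrossing 2-colored set partitions}\label{enum-sect}

For $f\in R$ define $\av{f}=-\frac16\CT(\Delta^2f)$, and for $n\ge0$ put $c_n=C_{n+1}(2)$.

\begin{lemma}\label{ct-lem}
For all $n\ge0$ we have $c_n=\CT(-xy\Delta K^n)=\av{K^n}$.
\end{lemma}

\begin{proof}
Let $q_n(i,j)$ be the coefficient of $x^iy^j$ in $\Delta K^n$. Each transposition in $S_3$ negates $\Delta K^n$. Exchanging $z_1$ and $z_2$ fixes $y^j$, and exchanging $z_2$ and $z_3$ fixes $x^i$, so $q_n(0,j)=q_n(i,0)=0$.

Now consider the points $p=(i,j)$ with $i,j\ge1$. By \eqref{delta}, $q_0(p)$ is $1$ at $p=(1,1)$ and $0$ at the other such points. Also $q_{n+1}(p)=\sum_s q_n(p-s)$, where $s$ runs over the nine steps, and any $p-s$ outside the region $i,j\ge1$ lies on an axis and contributes $0$. By induction, $q_n(p)$ counts the walks of length $n$ from $(1,1)$ to $p$ inside this region. Thus $c_n=q_n(1,1)$ by Theorem~\ref{walk-thm}.

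Since $\CT$ is $S_3$-invariant, $\CT(m\Delta K^n)$ takes the same value for all six signed terms $m=\sgn(\sigma)\,\sigma(xy)$ of $\Delta$. The term $m=-x^{-1}y^{-1}$ shows that this value is $-c_n$. Taking $m=xy$ gives the first equality, and summing over $m$ gives the second.
\end{proof}

Let $D$ be the derivation of $R$ given by
\[
D=(3z_1-A)\,x\frac{\partial}{\partial x}+(A-3z_3)\,y\frac{\partial}{\partial y}.
\]

\begin{lemma}\label{parts-lem}
We have $DA=2A^2-6B$ and $DB=AB-9$. Moreover $\av{Df+8Af}=0$ for all $f\in R$.
\end{lemma}

\begin{proof}
The definition gives $Dz_i=z_i(3z_i-A)$ for $i=1,2,3$. As $\sum z_i^2=A^2-2B$, it follows that
\[
DA=3\sum z_i^2-A^2=2A^2-6B,
\qquad
DB=-\sum z_i^{-1}(3z_i-A)=AB-9 .
\]
It also follows that $D(z_i-z_j)=(3z_i+3z_j-A)(z_i-z_j)$, and so $D\Delta=3A\Delta$.

For every $h\in R$, the elements $x\,\partial h/\partial x$ and $y\,\partial h/\partial y$ have constant term $0$. Since
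\[
x\frac{\partial}{\partial x}(3z_1-A)+y\frac{\partial}{\partial y}(A-3z_3)=(2z_1+z_2)+(z_2+2z_3)=2A,
\]
the product rule gives $\CT(Dg+2Ag)=0$ for every $g\in R$. Take $g=\Delta^2f$, for which $Dg=\Delta^2(Df+6Af)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The constant term formula is contained in Lemma~\ref{ct-lem}. For the recurrence, substitute $2A=K-3+L$ and $2B=K-3-L$ in Lemma~\ref{parts-lem}. This gives
\[
4DA=2(K-3)(K-9)+4KL+2L^2,\qquad 4DB=(K+3)(K-9)-L^2 .
\]
Adding and subtracting, we get
\begin{equation}\label{DKL}
4DK=3(K-1)(K-9)+4KL+L^2,\qquad 4DL=(K-9)^2+4KL+3L^2 ,
\end{equation}
while the last assertion of the lemma becomes
\begin{equation}\label{parts}
\av{\,4Df+16(K-3+L)f\,}=0 .
\end{equation}
The substitution $(x,y)\mapsto(x^{-1},y^{-1})$ preserves $\CT$, $\Delta^2$, and $K$, and it negates $L$. Hence $\av{K^iL^j}=0$ whenever $j$ is odd.

Fix $n\ge1$ and let $u=\av{K^{n-1}L^2}$. Apply \eqref{parts} to $f=K^n$ and to $f=K^{n-1}L$, expand using \eqref{DKL}, and discard the odd powers of $L$. The results are
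\begin{align}
3n(c_{n+1}-10c_n+9c_{n-1})+16(c_{n+1}-3c_n)+n\,u&=0,\label{first}\\
c_{n+1}-18c_n+81c_{n-1}+(4n+15)\,u&=0.\label{second}
\end{align}
In \eqref{second}, the coefficient of $u$ is $3+4(n-1)+16$, with the three parts coming from $DL$, from $DK$, and from the last term of \eqref{parts}. Multiply \eqref{first} by $4n+15$ and subtract $n$ times \eqref{second} to obtain
\[
(12n^2+108n+240)\,c_{n+1}-(120n^2+624n+720)\,c_n+(108n^2+324n)\,c_{n-1}=0 .
\]
This is $12$ times \eqref{rec}. For $n=0$, the recurrence holds because $C_1(2)=1$ and $C_2(2)=3$.

Finally, with $\theta=w\frac{d}{dw}$, the recurrence and the values $C_0(2)=C_1(2)=1$ say that $F=\sum_{n\ge0}C_n(2)w^n$ satisfies
\[
\bigl((\theta+2)(\theta+3)-2w(5\theta^2+16\theta+9)+9w^2\theta(\theta+3)\bigr)F=6-6w .
\]
Differentiating twice gives a homogeneous linear differential equation with polynomial coefficients, so $F$ is D-finite.
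\end{proof}

\begin{remark}
One auxiliary unknown suffices because the term of $DK$ that is linear in $L$ is divisible by $K$. Without this, \eqref{second} would also involve $\av{K^{n-2}L^2}$. As a numerical check, for $n=1,2,3$ equations \eqref{first} and \eqref{second} each give $u=-2,-4,-10$.
\end{remark}

\section{Some extensions}\label{ext-sect}

\subsection{Baxter numbers}

The computer calculation in \cite{Mar} concerns the numbers $\beta_n=\av{(K-1)^n}$. By the proof of Lemma~\ref{ct-lem}, they count the same walks as $c_n$ but with two zero steps, so they are the Baxter numbers $1,2,6,22,92,\dots$ \cite[Lemma 3.3]{HPYZ}. Our proof did not need their recurrence, but \eqref{parts} yields it too. Put $v_n=\av{(K-1)^nL^2}$ for $n\ge0$ and $v_{-1}=0$. The choices $f=(K-1)^n$ and $f=(K-1)^nL$ give
\begin{align*}
(3n+16)\beta_{n+1}-(24n+32)\beta_n+nv_{n-1}&=0,\\
\beta_{n+2}-16\beta_{n+1}+64\beta_n+(4n+19)v_n+4nv_{n-1}&=0.
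\end{align*}
Using the first equation at $n$ and at $n+1$ to eliminate $v_{n-1}$ and $v_n$ from the second, we recover the known recurrence
\[
(n+5)(n+6)\beta_{n+2}=(7n^2+49n+82)\beta_{n+1}+8(n+1)(n+2)\beta_n .
\]

\subsection{Larger crossings and nestings}

For a colored partition $\Lambda$, let $\Cr(\Lambda)$ and $\Ne(\Lambda)$ be the sizes of its largest crossing and largest nesting. For completeness we show how the code also leads to the symmetry statement \cite[Theorem 1.4]{Mar}. After the first paragraph of the proof, the argument is that of \cite{CDDSY}, and we claim no simplification of it.

We use three classical facts about Schensted's row insertion for words with distinct letters \cite{Schensted}.
\begin{itemize}
\item[(a)] Given a tableau and one of its corner boxes, there is a unique pair consisting of a tableau and a letter whose insertion produces the given tableau by creating that box.
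\item[(b)] Deleting the largest letter of a word deletes that letter from its insertion tableau.
\item[(c)] The numbers of columns and rows of the insertion tableau are the lengths of the longest increasing and longest decreasing subsequences of the word.
\end{itemize}

\begin{theorem}
There is an involution on the $r$-colored partitions of $[n]$ that exchanges $\Cr$ and $\Ne$ and preserves the set of block minima and the set of block maxima.
\end{theorem}

\begin{proof}
By Section~\ref{walk-sect}, a colored partition is a code together with one pairing for each color, and the code determines the block minima and maxima. We keep the code fixed and treat each color separately. It is thus enough to exchange $\Cr$ and $\Ne$ by an involution on the pairings of one balanced word, whose positions we number $1,\dots,2m$.

For $0\le g\le2m$, let $\pi_g$ list the left ends of the arcs $(i,j)$ with $i\le g<j$, in decreasing order of $j$. The crossings and nestings of the pairing are the decreasing and increasing subsequences of the words $\pi_g$. Let $P_g$ be the insertion tableau of $\pi_g$. If position $g$ is closing, then $P_{g-1}$ is obtained from $P_g$ by inserting the partner of $g$. If $g$ is opening, then by (b) it is obtained by deleting the largest entry $g$. So the shapes of $P_0,\dots,P_{2m}$ begin and end empty, gain a box at each opening bracket, and lose a box at each closing bracket.

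Every such sequence of shapes comes from exactly one pairing. Indeed, working from left to right, we must write each opening position in the new box, and at each closing position (a) determines the next tableau and the partner. By (c), $\Cr$ and $\Ne$ are the largest numbers of rows and of columns among the shapes. Transposing all the shapes gives the involution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aomoto} K. Aomoto, Jacobi polynomials associated with Selberg integrals, \emph{SIAM J. Math. Anal.} \textbf{18} (1987), 545--549.

\bibitem{BOZ} D. Bakry, S. Orevkov, and M. Zani, Orthogonal polynomials and diffusion operators, \emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{30} (2021), 985--1073.

\bibitem{BTWZ1} A. Bostan, J. Tirrell, B. W. Westbury, and Y. Zhang, On sequences associated to the invariant theory of rank two simple Lie algebras, arXiv:1911.10288 (2019).

\bibitem{BTWZ2} A. Bostan, J. Tirrell, B. W. Westbury, and Y. Zhang, On some combinatorial sequences associated to invariant theory, arXiv:2110.13753 (2021).

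\bibitem{BM} M. Bousquet-M\'elou and M. Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} \textbf{520} (2010), 1--39.

\bibitem{Chen} J. N. Chen, Baxter structures and the odd-even enumeration of red-blue Motzkin paths, arXiv:2611.06599 (2026).

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley, and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 1555--1575.

\bibitem{GZ} I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} \textbf{115} (1992), 27--31.

\bibitem{GM} D. J. Grabiner and P. Magyar, Random walks in Weyl chambers and the decomposition of tensor powers, \emph{J. Algebraic Combin.} \textbf{2} (1993), 239--260.

\bibitem{HPYZ} S. Han, A. Pun, C. Yan, and C. Zhao, 2-colored noncrossing set partitions and 1234-avoiding permutations, arXiv:2612.13315 (2026).

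\bibitem{Jafarov} J. Jafarov, Wilson loop expectations in $SU(N)$ lattice gauge theory, arXiv:1610.03821 (2016).

\bibitem{Mar} E. Marberg, Crossings and nestings in colored set partitions, \emph{Electron. J. Combin.} \textbf{20}(4) (2013), Paper 6; arXiv:1203.5738.

\bibitem{Schensted} C. Schensted, Longest increasing and decreasing subsequences, \emph{Canad. J. Math.} \textbf{13} (1961), 179--191.

\end{thebibliography}

\end{document}
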